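\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\lb}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ph}{\varphi}
\renewcommand{\th}{\theta}
\newcommand{\cP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Toeplitz eigenvalues]{Eigenvalues of Toeplitz matrices with several wells or jumps}
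\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the two theorems of Deift, Its and Krasovsky on individual Toeplitz eigenvalues to symbols which cross a level any finite number of times. For smooth symbols with non-degenerate critical points we obtain a quantization rule which is uniform over the whole spectrum. For piecewise continuous symbols we find the optimal rate in the Levitin--Shargorodsky near-periodicity. Near-periodicity holds for all symbols with modulus of continuity $\om$ between the jumps if and only if $\om(1/n)^2\ln n\to0$. In particular, it fails for some piecewise continuous symbols.
\end{abstract}

\maketitle

\section{Introduction}

A real integrable function $f$ on the unit circle generates the Hermitian Toeplitz matrices
\[
T_n(f)=(f_{j-k})_{j,k=0}^{n-1},\qquad f_k=\int f z^{-k}.
\]
Here and below $z=e^{i\th}$, we regard functions on the circle as functions of either $z$ or $\th$, and $\int F$ stands for $\frac1{2\pi}\int_0^{2\pi}F\,d\th$. We denote the eigenvalues of $T_n(f)$ by $\lb^{(n)}_1\le\dots\le\lb^{(n)}_n$, and we ask where an individual eigenvalue lies when $n$ is large.

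Deift, Its and Krasovsky \cite{DIK} answered this question in two cases, using the asymptotics of Toeplitz determinants with Fisher--Hartwig singularities. In the first case $f$ is smooth and has one maximum and one minimum. In the second, $f$ takes two values and has two jumps. In both, $f-\lb$ changes sign exactly twice. We allow any finite number of sign changes, and in the case of jumps we determine how much regularity is needed.

Our starting point is the following. Suppose that $f-\lb$ changes sign at the points
\[
z_j=e^{i\th_j},\qquad \th_1<\dots<\th_{2m}<\th_1+2\pi,
\]
numbered so that $f\le\lb$ on $(\th_1,\th_2)$. Then $f-\lb$ has the sign of the real trigonometric polynomial
\begin{equation}\label{t}
t(\th)=\prod_{j=1}^{2m}2\sin\frac{\th-\th_j}2
\end{equation}
of degree $m$. Multiplication or division by $t$ therefore turns $f-\lb$ into a nonnegative weight. We show that the number of eigenvalues below $\lb$ is an explicit function of $2m$ phases attached to the orthogonal polynomials of this weight. The relation is exact and requires no smoothness.

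To describe this function, let $\cP_n$ be the space of polynomials in $z$ of degree less than $n$. By the residue theorem, $\sum_j Q(\th_j)/t'(\th_j)=0$ for trigonometric polynomials $Q$ of degree less than $m$. Since $\sgn t'(\th_j)=(-1)^j$, we can give $\cP_m$ the norm
\[
\|A\|^2=\sum_{j\text{ even}}\frac{|A(z_j)|^2}{|t'(\th_j)|}=\sum_{j\text{ odd}}\frac{|A(z_j)|^2}{|t'(\th_j)|}.
\]
For $x\in\R^{2m}$, define self-adjoint operators $X_e$, $X_o$ on $\cP_m$ by $(X_eA)(z_j)=x_jA(z_j)$ for even $j$, and $(X_oA)(z_j)=x_jA(z_j)$ for odd $j$. The $m\times m$ unitary matrix
\[
U(x)=e^{-iX_o}e^{iX_e}
\]
has determinant $\exp(i\sum(-1)^jx_j)$. List all real $\Om$ for which $e^{i\Om}$ is an eigenvalue of $U(x)$, with multiplicity, as a nonincreasing sequence $\Om_k(x)$, $k\in\Z$. Then $\Om_{k+m}=\Om_k-2\pi$, and we fix the numbering by
\begin{equation}\label{norm}
\sum_{k=1-m}^{0}\Om_k(x)=\sum_{j=1}^{2m}(-1)^jx_j .
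\end{equation}
For $m=1$ this is simply $\Om_k(x)=x_2-x_1-2\pi k$.

We consider smooth symbols first. For a symbol with two intervals of monotonicity and non-degenerate extrema, a quantization rule for all the eigenvalues was found in \cite{BGM} for trigonometric polynomials and in \cite[Theorem 1.1]{DIK} for $C^\infty$ functions. Later work gave higher order terms and relaxed the smoothness \cite{BBGM,BGM2}, and treated a degenerate or singular minimum \cite{BaBGM,W}. All these results have $m=1$. In the next theorem $m$ is arbitrary and may change with $\lb$. We write $\wt V(\th)=2\Im\sum_{l\ge1}V_le^{il\th}$ for the conjugate function of a real function $V$.

\begin{theorem}\label{thm1}
Let $f\in C^3$ be real, and let $\Lambda$ be a compact interval such that $f''(\th)\ne0$ whenever $f'(\th)=0$ and $f(\th)\in\Lambda$. For $\lb\in\Lambda$ with $\min f<\lb<\max f$, let $\th_1,\dots,\th_{2m}$ be the sign changes of $f-\lb$, and set
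\[
V=\ln\frac{f-\lb}{t},\qquad \xi_j=(n+m)\th_j+\wt V(\th_j),\qquad G^{(n)}_k(\lb)=\Om_k(\xi).
\]
There is a sequence $\eta_n\to0$ such that, for all these $\lb$ and all $k=1,\dots,n$,
\[
G^{(n)}_k(\lb)>\eta_n\ \Rightarrow\ \lb^{(n)}_k<\lb,\qquad
G^{(n)}_k(\lb)<-\eta_n\ \Rightarrow\ \lb^{(n)}_k>\lb .
\]
In particular, if all critical points of $f$ are non-degenerate, then
\begin{equation}\label{quant}
G^{(n)}_k(\lb^{(n)}_k)=o(1),\qquad n\to\infty,
\end{equation}
uniformly in $k=1,\dots,n$.
\end{theorem}

For $m=1$, relation \eqref{quant} is the rule $(n+1)\Psi+\Theta=\pi k+o(1)$ of \cite{DIK}. Non-degeneracy cannot be dropped. For $f=(2\sin\frac\th2)^4$, \eqref{quant} would give $n(\lb^{(n)}_1)^{1/4}\to3\pi/2$, whereas the limit is the first positive root of $\cos y\cosh y=1$ (see \cite{BaBGM}).

\begin{corollary}\label{cor1}
Let $f\in C^3$, and let the compact interval $\Lambda\subset(\min f,\max f)$ contain no critical value. For large $n$, the functions $G^{(n)}_k$ are strictly increasing on a fixed neighbourhood of $\Lambda$, and each $\lb^{(n)}_k\in\Lambda$ lies within $o(1/n)$ of the zero of $G^{(n)}_k$. Moreover $c/n\le\lb^{(n)}_{k+m}-\lb^{(n)}_k\le C/n$. These estimates are uniform in $k$.
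\end{corollary}

We turn to discontinuous symbols, for which the eigenvalues enter the gaps in the range of $f$. Levitin and Shargorodsky \cite{LS} saw in numerical examples that, when the jumps are a rational multiple of $\pi$ apart, the eigenvalues in a gap nearly repeat with a period $q$ in $n$. In the formulation of \cite{DIK}, \emph{near-periodicity} means that every eigenvalue of $T_n(f)$ in a compact part of the gap is within $o(1/\ln n)$ of an eigenvalue of $T_{n+q}(f)$. For a symbol with two values and two jumps, Levitin, Sobolev and Sobolev \cite{LSS} proved the analogous statement for $T_n(f)^2$, and \cite[Theorem 1.3]{DIK} proves near-periodicity itself, with the bound $C/(n\ln n)$. It is also noted in \cite{DIK} that the proof can be extended to other Fisher--Hartwig symbols.

The natural question is whether near-periodicity holds for every piecewise continuous symbol. Let $\om$ be a modulus of continuity: a concave nondecreasing function with $\om(0+)=0$, normalized so that $\om(y)\ge y$ for $y\le1$. We write $f\in PC^\om$ if the circle can be cut into finitely many arcs, inside each of which $|f(\th)-f(\th')|\le C\om(|\th-\th'|)$. Every piecewise continuous function with finitely many jumps belongs to some $PC^\om$. Put
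\[
\ep_n=\om(1/n),\qquad \de_n=\om(1/n)+\frac1{\ln n}.
\]

\begin{theorem}\label{thm2}
Let $f\in PC^\om$ be real, and let $I\subset(\operatorname{ess\,inf}f,\operatorname{ess\,sup}f)$ be a compact interval disjoint from the essential range of $f$. Let $\th_1,\dots,\th_{2m}$ be the points at which $f$ jumps across $I$. The following hold for large $n$, with $C$ independent of $n$ and $k$.

\noindent (i) Every subinterval of $I$ of length $C\de_n$ contains at least $m$ eigenvalues of $T_n(f)$.

\noindent (ii) Let $q\ge1$ be an integer with $q(\th_j-\th_1)\in2\pi\Z$ for all $j$, and let $p=\frac q{2\pi}\sum_j(-1)^j\th_j$. If $\lb^{(n)}_k\in I$, then
\begin{equation}\label{main}
|\lb^{(n+q)}_{k+p}-\lb^{(n)}_k|\le C\ep_n\de_n=C\om(1/n)\Big(\om(1/n)+\frac1{\ln n}\Big).
\end{equation}
If, instead, $f$ is any function of bounded variation, the same holds with $\om(y)=y$.
\end{theorem}

Thus the bound $C/(n\ln n)$ of \cite{DIK} is valid for every symbol of bounded variation, and jumps which do not cross $I$ may lie anywhere. For rougher symbols the term $\om(1/n)^2$ in \eqref{main} takes over, and it is really present.

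\begin{theorem}\label{thm3}
Suppose that $\om(y)/y\to\infty$ as $y\to0$, and let $\mathcal N$ be an infinite set of odd positive integers. There is a continuous function $\rho$, $1/2\le\rho\le3/2$, such that $f=\rho\,\sgn\sin\th$ belongs to $PC^\om$ and the following holds for some $c>0$ and infinitely many $n\in\mathcal N$. The matrix $T_n(f)$ has an eigenvalue $\mu_n$, where $\mu_n\to0$, with
\[
\dist\big(\mu_n,\sigma(T_{n+2}(f))\big)\ge c\,\ep_n\de_n,
\]
and $T_{n+1}(f)$ has no eigenvalue in $[-c\de_n,c\de_n]$.
\end{theorem}

\begin{remark}
The symbol in Theorem \ref{thm3} has $m=1$ and $q=2$. So both parts of Theorem \ref{thm2} are optimal in every class $PC^\om$ larger than the piecewise Lipschitz class. Moreover,
\[
\text{\it near-periodicity holds throughout $PC^\om$ if and only if }\ \om(1/n)^2\ln n\to0 .
\]
Indeed, sufficiency follows from \eqref{main}. If the condition fails, then $\om(y)/y\to\infty$ by concavity, and we apply Theorem \ref{thm3} to a set $\mathcal N$ on which $\ep_n^2\ln n$ is bounded below. For example, if $\om(y)=(\ln\frac1y)^{-a}$ near $0$, near-periodicity is guaranteed exactly when $a>1/2$, and spacings $O(1/\ln n)$ exactly when $a\ge1$.
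\end{remark}

\begin{remark}\label{irr}
For jumps in arbitrary position the eigenvalues are nearly almost periodic. Take any integers $q\ge1$ and $p_j$, and put $\eta=\max_j|q(\th_j-\th_1)-2\pi p_j|$ and $p=\sum(-1)^jp_j$. We will prove \eqref{main} with the right-hand side $C(\eta+q\ep_n)\de_n$, provided that this is at most $c$. Here $C$ and $c>0$ depend only on $f$, $\om$ and $I$.
\end{remark}

Several of our tools have earlier sources. Changing a weight by a polynomial factor is the classical device of Christoffel and Uvarov. Counting eigenvalues by the eigenphases of a unitary matrix is familiar from quantum graphs \cite{KS}. The bound $m$ for the multiplicity of an eigenvalue, which is contained in Lemma \ref{exact}, is due to Trench \cite{T}. Step 4 in the proof of Lemma \ref{key} adapts the $L^p$ argument of Denisov \cite{D}, which goes back to Bernstein; see also \cite{AAD}.

\section{Inertia of some Toeplitz matrices}

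We begin with three properties of $\Om_k$, which is a continuous function of $x$ and of the $\th_j$. First,
\begin{equation}\label{mono}
2\min_j(-1)^jy_j\le\Om_k(x+y)-\Om_k(x)\le2\max_j(-1)^jy_j .
\end{equation}
Indeed, on a segment along which every $(-1)^jx_j$ is nondecreasing we have $-iU^{-1}\dot U=\dot X_e-U^{-1}\dot X_oU\ge0$, so the eigenphases do not decrease. Also, the shift $y_j=(-1)^js$ adds exactly $2s$ to $\Om_k$. Second, by \eqref{norm}, if $y_j=s+2\pi p_j$ with $s\in\R$ and $p_j\in\Z$, then
\begin{equation}\label{shift}
\Om_{k+p}(x+y)=\Om_k(x),\qquad p=\sum(-1)^jp_j .
\end{equation}
Third, $\dim\ker(U(x)-I)$ is the dimension of the space of pairs $A,B\in\cP_m$ with
\begin{equation}\label{interp}
e^{ix_j}A(z_j)+B(z_j)=0,\qquad j=1,\dots,2m,
\end{equation}
since these equations say that $e^{iX_e}A=-B=e^{iX_o}A$.

We will use the following standard facts \cite[Chapters 1, 2]{S}. Let $w\ge0$ be integrable with $\int w>0$. Let $\Phi_N$ be its monic and $\ph_N=\kappa_N\Phi_N$ its orthonormal polynomials, and put $\Phi_N^*=z^N\ov{\Phi_N}$ on the circle. The zeros of $\Phi_N$ lie in $|z|<1$, the polynomial $\Phi_N^*$ is orthogonal to $z,\dots,z^N$, and
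\begin{equation}\label{rec}
\Phi_{N+1}=z\Phi_N-\ov{\al_N}\Phi_N^*,\qquad \Phi^*_{N+1}=\Phi^*_N-\al_Nz\Phi_N,
\end{equation}
where $1-|\al_N|^2=\kappa_N^2/\kappa_{N+1}^2>0$. Furthermore,
\begin{equation}\label{CD}
\sum_{k<N}\ph_k(z)\ov{\ph_k(\zeta)}=\frac{\ph_N^*(z)\ov{\ph_N^*(\zeta)}-\ph_N(z)\ov{\ph_N(\zeta)}}{1-z\ov\zeta},\qquad \sum_{k\le N}|\ph_k(0)|^2=\kappa_N^2 .
\end{equation}
If $\ln w\in L^1$, let $D$ be the outer function with $|D|^2=w$ and $D(0)>0$. Szeg\H o's theorem states that
\begin{equation}\label{Sz}
\|\ph_N^*D-1\|_2^2=2-2\kappa_ND(0)\downarrow0 .
\end{equation}

Given $w$ and real initial values $x_j(0)$, define the Pr\"ufer phases by
\begin{equation}\label{pr}
x_j(N+1)=x_j(N)+\th_j-2\arg\big(1-\al_Nz_je^{ix_j(N)}\big),
\end{equation}
with the principal value of the argument. Each step lifts a M\"obius automorphism of the circle. Hence $x_j(N)$ is a continuous, strictly increasing function of $x_j(0)$ which commutes with translation by $2\pi$. If $x_j(0)=0$, then \eqref{rec} gives $e^{ix_j(N)}=\Phi_N(z_j)/\Phi_N^*(z_j)$. Finally, let
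\[
t_j(\th)=t(\th)\cot\frac{\th-\th_j}2 .
\]
This is a trigonometric polynomial, with $t_j(\th_j)=2t'(\th_j)$ and $t_j(\th_i)=0$ for $i\ne j$.

In the next lemma, the $k$th eigenvalue of an $n\times n$ matrix is counted from below, and is taken to be $-\infty$ for $k\le0$ and $+\infty$ for $k>n$.

\begin{lemma}\label{exact}
Let $g\in L^1$ be real and nonzero, with $gt\ge0$. Define $x(N)$ by \eqref{pr} in either of the following ways.

\noindent (a) Let $n\ge2m$, $N=n-m$, $w=gt$, and
\begin{equation}\label{init}
\cot\frac{x_j(0)}2=\frac{\ell_j}{\int w},\qquad 0<(-1)^jx_j(0)<2\pi,
\end{equation}
where $\ell_j=\int gt_j$.

\noindent (b) Let $n\ge1$, $N=n+m$, $w=g/t$, and $x_j(0)=0$. Here we assume that $w\in L^1$.

Then, for every $k\in\Z$, the $k$th eigenvalue of $T_n(g)$ is negative, zero or positive according as $\Om_k(x(N))$ is positive, zero or negative.
\end{lemma}

\begin{proof}
We prove (a) in a more general form. Fix any weight $w$ and any $\ell\in\R^{2m}$. Every trigonometric polynomial can be written uniquely as $tQ+\sum c_jt_j$. So there is a unique linear functional $L$ on trigonometric polynomials with $L(tQ)=\int wQ$ and $L(t_j)=\ell_j$. We prove the assertion for the Hermitian form $H(u,v)=L(u\ov v)$ on $\cP_n$, with the initial values \eqref{init}. Part (a) is the case $L(Q)=\int gQ$.

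\emph{Step 1. Functions of the second kind.} Fix $j$ and write $\zeta=z_j$. Put
\[
r_N^*=L\Big(\frac{t\,\Phi_N^*}{1-\ov\zeta z}\Big)\quad(N\ge0),\qquad
r_N=L\Big(\frac{t\,\Phi_N}{1-\ov\zeta z}\Big)\quad(N\ge1),\qquad r_0=r_0^*-\int w .
\]
Since
\begin{equation}\label{cot}
\frac1{1-\ov\zeta z}=\frac12+\frac i2\cot\frac{\th-\th_j}2,
\end{equation}
we have $r_0^*=\frac12(\int w+i\ell_j)$ and $r_0=-\ov{r_0^*}=e^{ix_j(0)}r_0^*$. The identity $z/(1-\ov\zeta z)=\zeta/(1-\ov\zeta z)-\zeta$ shows that $(r_N,r_N^*)$ satisfies \eqref{rec} with $z=\zeta$. By induction, $r_N^*\ne0$ and
\begin{equation}\label{r}
r_N=e^{ix_j(N)}r_N^*=-\zeta^N\ov{r_N^*},\qquad r_N^*\Phi_N(\zeta)-r_N\Phi_N^*(\zeta)=\zeta^N\kappa_N^{-2}.
\end{equation}
For $0\le l<N$, the function $(z^{-l}-\zeta^{-l})/(1-\ov\zeta z)$ is a combination of $z^{-1},\dots,z^{-l}$. By orthogonality,
\begin{equation}\label{rl}
L\Big(\frac{z^{-l}t\,\Phi_N}{1-\ov\zeta z}\Big)=\zeta^{-l}r_N,\qquad
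L\Big(\frac{z^{-l}t\,\Phi^*_N}{1-\ov\zeta z}\Big)=\zeta^{-l}r^*_N,\qquad 0\le l<N .
\end{equation}

\emph{Step 2. The kernel.} The space $\cP_n$ is spanned by $z^mt\,\cP_{n-2m}$ and the polynomials $v_j=z^mt/(z-z_j)$. A polynomial $u\in\cP_n$ is $H$-orthogonal to $z^mt\,\cP_{n-2m}$ if and only if it is orthogonal in $L^2(w)$ to $z^m,\dots,z^{N-1}$. Such $u$ form a space of dimension $2m$, which contains all
\[
u=A\Phi_N+B\Phi_N^*,\qquad A,B\in\cP_m .
\]
As $\Phi_N$ and $\Phi_N^*$ are coprime and $N\ge m$, this formula parametrizes the space bijectively. By \eqref{rl} and \eqref{r},
\begin{equation}\label{test}
H(u,v_j)=L\Big(\frac{z^{1-m}tu}{1-\ov{z_j}z}\Big)=z_j^{1-m}r_N^*\big(e^{ix_j(N)}A(z_j)+B(z_j)\big),
\end{equation}
where $r_N^*$ is taken at $z_j$. Comparing with \eqref{interp}, we see that $H$ and $U(x(N))-I$ have the same nullity $d$. It remains to show that the number $\nu_H$ of negative eigenvalues of $H$ equals $\nu_U=\max\{k:\Om_k(x(N))>0\}$.

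\emph{Step 3. The difference $\nu_H-\nu_U$ is constant.} The parameters $(\th_1,\dots,\th_{2m},w,\ell)$ range over a convex set, on which $H$ and $x(N)$ are continuous (with the $L^1$ norm for $w$). Consider the line along which $\ell_j$ is replaced by $\ell_j+2\tau t'(\th_j)$, $\tau\in\R$. On this line the form is
\begin{equation}\label{Htau}
H_\tau(u,u)=H(u,u)+\tau\sum_j|u(z_j)|^2 ,
\end{equation}
so its eigenvalues are nondecreasing. By \eqref{init}, every $(-1)^jx_j(N)$ is strictly decreasing, and by \eqref{mono} so is every $\Om_k$. Thus the points with $d>0$ are isolated on the line. At such a point, both $\nu_H$ and $\nu_U$ are continuous from the right and drop by $d$. Hence $\nu_H-\nu_U$ is constant on each line. It is also constant near any point with $d=0$, and each line contains such points. So it is locally constant, and therefore constant.

\emph{Step 4. The constant is zero.} Take $\th_j=\pi j/m$ and $g=t=2\sin m\th$. Then $\ell_j=0$ and $x_j(0)=(-1)^j\pi$. Since $w=t^2$ is a function of $z^{2m}$, we have $\al_l=0$ unless $2m$ divides $l+1$. So \eqref{pr} gives $x_j(N)=N\th_j+(-1)^j\pi+s$ with $s$ independent of $j$. Up to a common scalar factor, $e^{iX_e}$ and $e^{iX_o}$ are multiplication by $z^N$ modulo $z^m-1$ and modulo $z^m+1$. Therefore
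\[
Uz^l=(-1)^{n_l+1}z^l,\qquad n_l=\lfloor(n+l)/m\rfloor,\qquad 0\le l<m .
\]
The eigenphases $\pi(n_l+1)$ add up to $\pi(n+m)=\sum(-1)^jx_j(N)$. By \eqref{norm},
\[
\nu_U=\sum_l\big(\lceil(n_l+1)/2\rceil-1\big)=\sum_l\lfloor n_l/2\rfloor .
\]
On the other hand, $T_n(g)$ is the direct sum of the matrices $T_{n_l}(2\sin\th)$, which have $\lfloor n_l/2\rfloor$ negative eigenvalues. This proves (a).

\emph{Step 5. Proof of (b).} Apply the result just proved to $w=g/t$ and to the forms \eqref{Htau} on $\cP_{n+2m}$, so that $N=n+m$. Denote their phases by $x^\tau$, and the phases in (b) by $x$. On the subspace $z^mt\,\cP_n$, where all $u(z_j)$ vanish, we have $H_\tau(z^mtP,z^mtP)=\int g|P|^2$. So the $k$th eigenvalue $\mu_k$ of this restriction has the same sign as the $k$th eigenvalue of $T_n(g)$.

As $\tau\to+\infty$, the $k$th eigenvalue of $H_\tau$ increases to $\mu_k$. At the same time $x_j^\tau(0)\to0$, so $\Om_k(x^\tau(N))$ decreases to $\Om_k(x(N))$. Hence $\mu_k>0$ if and only if $\Om_k(x(N))<0$. As $\tau\to-\infty$, the $(k+2m)$th eigenvalue of $H_\tau$ decreases to $\mu_k$. Now $x_j^\tau(0)\to2\pi(-1)^j$, so by \eqref{shift} $\Om_{k+2m}(x^\tau(N))$ increases to $\Om_k(x(N))$. Hence $\mu_k<0$ if and only if $\Om_k(x(N))>0$.
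\end{proof}

\section{Asymptotics of the phases}

For the phases in Lemma \ref{exact}(b) we need a form of Szeg\H o's pointwise asymptotics which is uniform in the weight.

\begin{lemma}\label{szego}
Fix a nonzero polynomial $h$ and $K>0$. Let $w$ have Lipschitz constant at most $K$, let $|h|^2\le w\le K$, and let $|h(z_j)|\ge1/K$. If $x_j(0)=0$ and $V=\ln w$, then
\[
x_j(N)=N\th_j+\wt V(\th_j)+o(1),\qquad N\to\infty,
\]
uniformly in $w$ and $\th_j$.
\end{lemma}

\begin{proof}
Write $\zeta=z_j$. The pairs $(w,\zeta)$ form a compact set, with the uniform norm for $w$. By dominated convergence $\ln w\in L^2$ depends continuously on $w$, and so $D$ depends continuously on $w$ in measure. By Dini's theorem, \eqref{Sz} is uniform. Put
\[
P=\frac{w(\zeta)}{h(\zeta)}\,h,\qquad E=\frac{P-w}{D\,(1-\zeta\ov z)},\qquad k_N=\sum_{l=0}^N(\ov\zeta z)^l .
\]
The functions $P/D\in H^\infty$ and $E$ are uniformly bounded and depend continuously on $(w,\zeta)$ in measure. Hence they form compact subsets of $L^2$, and their Fourier coefficients tend to zero uniformly.

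Since $P\ph_N^*\to P/D$ in $L^2$, the finitely many coefficients of $P\ph_N^*$ with index above $N$ tend to zero. Thus $\int P\ph_N^*\ov{k_N}=P(\zeta)\ph_N^*(\zeta)+o(1)$. By orthogonality, $\int w\ph_N^*\ov{k_N}=1/\kappa_N=D(0)+o(1)$. The difference of these two integrals is
\[
\int\ph_N^*D\,E\,\big(1-(\zeta\ov z)^{N+1}\big)=\int E+o(1),
\]
and by dominated convergence and Cauchy's formula,
\[
\int E=\lim_{r\uparrow1}\int\frac{P/D-\ov D}{1-r\zeta\ov z}=\frac{P(\zeta)}{D(\zeta)}-D(0).
\]
Therefore $\ph_N^*(\zeta)=1/D(\zeta)+o(1)$, where $D(\zeta)=w(\zeta)^{1/2}e^{i\wt V(\th_j)/2}$. This proves the lemma modulo $2\pi$. The segment from $w$ to the constant weight $K$ stays in our class. The quantity $x_j(N)-N\th_j-\wt V(\th_j)$ is continuous along it and vanishes at the constant weight, so no multiple of $2\pi$ occurs.
\end{proof}

In the rest of this section the $\th_j$ are fixed, $w=gt$, and $x_j=x_j(N;g)$ are the phases in Lemma \ref{exact}(a).

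\begin{lemma}\label{variation}
Let $g$ depend differentiably, in $L^1$, on a real parameter, with $gt\ge0$ and $g\neq0$. Put $u_j=\ph_N-e^{ix_j}\ph_N^*$. Then
\begin{equation}\label{var}
\dot x_j=-\frac12\int\dot g\,t_j|u_j|^2+\Im\Big(e^{ix_j}\int\dot g\,t\,\ph_N^*\ov{\ph_N}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $\zeta=z_j$, and let $P=\kappa_N^2\zeta^{-N}(r_N^*\Phi_N-r_N\Phi_N^*)$ at the given value of the parameter. By \eqref{r}, $P(\zeta)=1$. Hence $(1-\ov P)/(1-\ov\zeta z)$ is a combination of $z^{-1},\dots,z^{-N}$. Keeping $P$ fixed, we thus have
\[
r_N^*=\int\frac{w\,\Phi_N^*\ov P}{1-\ov\zeta z}
\]
for all values of the parameter. Now differentiate. The polynomial $\dot\Phi_N^*$ is a combination of $z,\dots,z^N$. It contributes nothing: by \eqref{rl}, $\int wPz^{-l}/(1-\ov\zeta z)=0$ for $0\le l<N$, and conjugation gives $\int w\ov Pz^{l+1}/(1-\ov\zeta z)=0$. By \eqref{r}, $\ov P=\kappa_N^2(r_N^*\ov{\Phi_N^*}-r_N\ov{\Phi_N})$, so
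\[
\frac{\dot r_N^*}{r_N^*}=\int\frac{\dot w\,\big(|\ph_N|^2-e^{ix_j}\ph_N^*\ov{\ph_N}\big)}{1-\ov\zeta z}.
\]
The expression in parentheses has real part $|u_j|^2/2$. Since $\dot x_j=-2\Im(\dot r_N^*/r_N^*)$ by \eqref{r}, formula \eqref{var} follows from \eqref{cot}.
\end{proof}

The next lemma is our main estimate. Parts (i) and (iii) produce the two factors in \eqref{main}.

\begin{lemma}\label{key}
Let $K\ge1$, $N\ge2$, $\ep\ge1/N$ and $\de=\ep+1/\ln N$. Suppose that $gt\ge0$ and $\ln|g|=V+W$, where
\[
\|V\|_\infty+\Var V+\|W\|_\infty\le K,\qquad |W(\th)-W(\th')|\le K\ep\quad\text{for }|\th-\th'|\le1/N .
\]
There are positive constants $\de_0$, $c$, $C$, depending only on $K$ and the $\th_j$, such that the following hold for $\de\le\de_0$.

\noindent (i) $|\al_{N-1}|\le C\ep$.

\noindent (ii) In the $L^1$ norm, $w|\ph_N|^2$ is within $C\de$ of $1$, and $w\ph_N\ov{\ph_N^*}$ is within $C\de$ of a unit vector of $z^{\lfloor N/2\rfloor}H^2$.

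\noindent (iii) $(-1)^j\frac{d}{d\lb}x_j(N;g-\lb)\ge c/\de$ at $\lb=0$, for every $j$.
\end{lemma}

\begin{proof}
Average $e^{-W}$ over intervals of length $1/N$ and convolve the result with a Jackson kernel. This gives a positive trigonometric polynomial $Q$ of degree at most $N/8$ with $\|Q-e^{-W}\|_\infty\le C\ep$ and $\|Q'\|_\infty\le CN\ep$. By the Fej\'er--Riesz theorem, $Q=|h|^2$ for a polynomial $h$ of the same degree, with $h(0)>0$ and no zeros in $|z|\le1$. Put
\[
w_0=|t|e^V/Q,\qquad\text{so that}\qquad w=w_0(1+\eta),\quad\|\eta\|_\infty\le C\ep .
\]
Both weights are comparable to $|t|$. Let $\Psi_k$, $\psi_k=\kappa_k^0\Psi_k$, $\al_k^0$ be the polynomials and recurrence coefficients of $w_0$. Its outer function is $D=h^{-1}D_V\prod_j(1-\ov{z_j}z)^{1/2}$, where $D_V=e^{(V+i\wt V)/2}$. By \eqref{Sz}, the numbers $D(0)$, $\kappa_k^0$ and $\kappa_k$ lie between two positive constants. In Steps 1--3 we study $w_0$.

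\emph{Step 1. Approximation of $1/D$.} Let $M=\lfloor N/(16m+8)\rfloor$. Write $(1-z)^{-1/2}=\sum c_kz^k$, and let $P_1=\sum\chi(k/M)c_kz^k$, where $\chi$ is smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. The $l$th differences of $c_k$ are $O(k^{-1/2-l})$. Hence $|P_1|\le CM^{1/2}$, and two summations by parts give $|(1-z)^{-1/2}-P_1|\le CM^{-3/2}|1-z|^{-2}$. Therefore
\[
|1-(1-z)^{1/2}P_1|\le C\min\big(1,(M|1-z|)^{-3/2}\big).
\]
The right-hand side has $L^2$ norm $O(N^{-1/2})$.

Next, $\|V(\cdot+y)-V\|_2\le C|y|^{1/2}$, and so the same bound holds for $\wt V$. As $V$ is bounded, it holds also for the bounded function $1/D_V$. The Fej\'er mean $P_2$ of $1/D_V$ of order $M$ is thus bounded and satisfies $\|1-P_2D_V\|_2\le CN^{-1/2}$.

It follows that $P=hP_2\prod_jP_1(\ov{z_j}z)$ has degree at most $N/4$ and $\|1-PD\|_2^2\le C/N$. By \eqref{CD}, the squared distance in $L^2$ from $1$ to $D\cP_{k+1}$ is $1-(\kappa_k^0D(0))^2$. Also $(\kappa_k^0D(0))^2=\prod_{l\ge k}(1-|\al_l^0|^2)$. Using \eqref{Sz}, we obtain
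\begin{equation}\label{tail}
\sum_{l\ge k}|\al^0_l|^2\le\frac CN,\qquad\|\psi_k^*D-1\|_2^2\le\frac CN,\qquad k\ge N/4 .
\end{equation}
Take $k=\lceil N/2\rceil$ and note that $|\psi_N-z^{N-k}\psi_k|=|\psi_N^*-\psi_k^*|$ on the circle. Then
\begin{equation}\label{weak}
\big\|w_0|\psi_N|^2-1\big\|_1+\big\|w_0\psi_N\ov{\psi_N^*}-z^{\lfloor N/2\rfloor}\psi_kD\big\|_1\le CN^{-1/2}.
\end{equation}

\emph{Step 2. Pointwise bounds.} By \eqref{tail}, $\sum_{N/2\le l\le N}|\al_l^0|\le C$. So \eqref{rec} gives $|\psi_N|\le C|\psi_k|$ on the circle for $N/2\le k\le N$. Hence
\[
N|\psi_N(z)|^2\le C\sum_{k\le N}|\psi_k(z)|^2\le C\max_{0\ne P\in\cP_{N+1}}\frac{|P(z)|^2}{\int|t||P|^2}.
\]
The trigonometric polynomial $Y=t|P|^2$ has degree at most $N+m$. Thus $\|Y\|_\infty\le CN\|Y\|_1$, and $\|Y'\|_\infty\le CN^2\|Y\|_1$ by Bernstein's inequality. Since $Y$ vanishes at the simple zeros of $t$, we also have $|P|^2\le C\|Y'\|_\infty$. Consequently
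\begin{equation}\label{point}
|t||\psi_N|^2\le C,\qquad|\psi_N|^2\le CN .
\end{equation}

\emph{Step 3. The bound $|\Psi_N(0)|\le C\ep$.} Integration by parts and orthogonality give
\[
\frac1{2\pi}\int_0^{2\pi}\psi_N\ov{\psi_N^*}\,dw_0=iN\Psi_N(0),
\]
where
\[
dw_0=|t|\,d(e^V/Q)+\frac{w_0}2\sum_j\cot\frac{\th-\th_j}2\,d\th .
\]
By \eqref{point}, the first term contributes at most $C\Var(e^V/Q)\le CN\ep$. To treat the $j$th term of the sum, let $\zeta=z_j$, $M'=\lfloor N/2\rfloor$ and $B=\big(\frac1{M'}\sum_{l<M'}(\ov\zeta z)^l\big)^2$. Then $(\psi_N^*-\psi_N^*(\zeta)B)/(1-\ov\zeta z)$ belongs to $\cP_N$ and so is orthogonal to $\psi_N$. By \eqref{point},
\[
\Big|\int\frac{w_0\psi_N\ov{\psi_N^*}}{1-\zeta\ov z}\Big|=|\psi_N^*(\zeta)|\,\Big|\int\frac{w_0\psi_N\ov B}{1-\zeta\ov z}\Big|\le CN\int|B|\le C .
\]
In view of \eqref{cot}, the $j$th term contributes $O(1)$. Thus $N|\Psi_N(0)|\le C(N\ep+1)\le CN\ep$.

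\emph{Step 4. From $w_0$ to $w$.} Write $\|F\|_{(p)}=\|FD\|_p$, and let $\Pi$ be the orthogonal projection onto $\cP_N$ in $L^2(w_0)$. By \eqref{CD},
\[
\Pi F=\psi_N^*\,\mathbf P_+(Fw_0\ov{\psi_N^*})-\psi_N\,\mathbf P_+(Fw_0\ov{\psi_N}),
\]
where $\mathbf P_+$ is the Riesz projection. By M.~Riesz's theorem, $\mathbf P_+$ has norm at most $Cp$ on $L^p$ for $2\le p<\infty$. By \eqref{point}, $\|\Pi F\|_{(p)}\le Cp\|F\|_{(p)}$ and $\|\Psi_N\|_{(p)}\le C$. The orthogonality of $\Phi_N$ means that $\Pi((1+\eta)\Phi_N)=0$, that is, $\Phi_N-\Psi_N=-\Pi(\eta\Phi_N)$. Hence, for a constant $c_0>0$,
\begin{equation}\label{Lp}
\|\Phi_N-\Psi_N\|_{(p)}=\|\Phi^*_N-\Psi^*_N\|_{(p)}\le Cp\ep,\qquad 2\le p\le c_0/\ep .
\end{equation}
For $p=2$ this gives $|\Phi_N(0)-\Psi_N(0)|\,D(0)\le C\ep$. Since $|\al_{N-1}|=|\Phi_N(0)|$, part (i) follows from Step 3. We also get $\|\ph_N-\psi_N\|_{(2)}\le C\ep$, so (ii) follows from \eqref{weak}.

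\emph{Step 5. Proof of (iii).} Let $p=a/\de$, where the constant $a\le\min(c_0,1/10)$ is chosen below, and take $\de_0\le a/4$. Then $p\ge4$, $p\ep\le a$ and $e^p\le N^{1/10}$. The function
\[
b=\frac1{|z-z_j|+e^{-p}}
\]
satisfies $cp\le\int b\le Cp$, $\|b\|_\infty\le e^p$ and $\|b'\|_\infty\le N^{1/5}$. Its integral against a unit vector of $z^{\lfloor N/2\rfloor}H^2$ is at most $C\|b'\|_2/N$ in modulus. So \eqref{weak} gives
\[
\int bw_0|\psi_N-e^{ix_j}\psi_N^*|^2=2\int b+O(N^{-2/5}),
\]
and hence $\int bw_0|\Psi_N-e^{ix_j}\Psi_N^*|^2\ge cp$, with $c$ independent of $a$. On the other hand, by H\"older's inequality and \eqref{Lp},
\[
\int bw_0|\Phi_N-\Psi_N|^2\le\|\Phi_N-\Psi_N\|_{(p)}^2\,\|b\|_1^{1-2/p}\|b\|_\infty^{2/p}\le Ca^2p,
\]
and the same holds for $\Phi_N^*-\Psi_N^*$. Fixing $a$ small enough, we conclude that $\int bw|u_j|^2\ge cp$.

Near $\th_j$ we have $(-1)^jt_j\ge c$ and $bw\le C$. Away from $\th_j$ we have $|t_j|\le Cw$ and $b\le C$. So $(-1)^jt_j\ge cbw-Cw$ on the whole circle. Now \eqref{var} with $\dot g=-1$ gives $(-1)^j\dot x_j\ge cp-C$. This proves (iii) if $\de_0$ is small enough.
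\end{proof}

\section{Proof of Theorem \ref{thm1} and Corollary \ref{cor1}}

For $\lb\in\Lambda$, the zeros of $f-\lb$ are simple or double, and so finite in number. The weight $w=(f-\lb)/t$ is continuous. Let $x(n+m)$ be its phases as in Lemma \ref{exact}(b). By that lemma and \eqref{mono}, it suffices to prove that $x_j(n+m)-\xi_j\to0$ uniformly in $\lb$ and $j$.

Suppose that this fails along a sequence $\lb_n$. Passing to a subsequence, we may assume that $\lb_n\to\lb_*$, that $m$ is constant, and that the points $z_j$ converge. Each simple zero of $f-\lb_*$ attracts one of the $z_j$, and each double zero attracts either two of them or none. Near a zero which attracts one or two, $w$ is a smooth nonvanishing factor times a first or second divided difference of $f$. Since $f\in C^3$, it is uniformly Lipschitz and uniformly positive there. Near a double zero $\zeta$ which attracts none, $t$ is bounded away from zero and
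\[
|f-\lb_n|\ge|f-\lb_*|\ge c|z-\zeta|^2 .
\]
Therefore Lemma \ref{szego} applies with $h=c\prod(z-\zeta)$, the product being over the zeros of the last kind. This is a contradiction, and Theorem \ref{thm1} is proved. $\Box$

For the corollary, enlarge $\Lambda$ slightly. On the larger interval $m$ is constant, and $d\th_j/d\lb=1/f'(\th_j)$ has the sign $(-1)^j$. The function $V$ is $C^2$ in $(\th,\lb)$, so $\wt V(\th_j)$ is Lipschitz in $\lb$. Thus the difference quotients of $(-1)^j\xi_j$ lie between $cn$ and $Cn$ for large $n$. The matrix $U(x)$ is unitarily equivalent to
\[
\operatorname{diag}(e^{-ix_1},e^{-ix_3},\dots)\,Y^*\operatorname{diag}(e^{ix_2},e^{ix_4},\dots)\,Y,
\]
where $Y$ is unitary, independent of $x$, and smooth in the $\th_j$. Hence $\Om_k$ is locally Lipschitz in the $\th_j$, uniformly in $x$ and $k$. By \eqref{mono}, the difference quotients of $G_k^{(n)}$ also lie between $cn$ and $Cn$. The corollary now follows from Theorem \ref{thm1} and the identity $G^{(n)}_{k+m}=G^{(n)}_k-2\pi$. $\Box$

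\section{Proof of Theorem \ref{thm2}}

Let $I'$ be a compact interval in the same gap which contains $I$ in its interior. For $\lb\in I'$, the sign changes $\th_j$ of $f-\lb$ do not depend on $\lb$. If $f\in PC^\om$, write $\ln|f-\lb|=V+W$, where $V$ is a combination of sawtooth functions with the same jumps as $\ln|f-\lb|$. Then $W$ is continuous, with modulus of continuity at most $C\om$. If $f$ has bounded variation, take $W=0$. In both cases Lemma \ref{key} applies to $g=f-\lb$ for all large $N$, with $\ep=\ep_N$ and with $K$ independent of $N$ and of $\lb\in I'$.

Put $\Om_k^{(n)}(\lb)=\Om_k(x(n-m;f-\lb))$. By Lemma \ref{exact}(a),
\begin{equation}\label{sign}
\sgn\Om_k^{(n)}(\lb)=\sgn(\lb-\lb_k^{(n)}).
\end{equation}
By Lemma \ref{key}(iii) and \eqref{mono},
\begin{equation}\label{speed}
\Om_k^{(n)}(\lb')-\Om_k^{(n)}(\lb)\ge c\,(\lb'-\lb)/\de_n\qquad\text{for }\lb<\lb'\text{ in }I' .
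\end{equation}
Over an interval of length $C\de_n$, every $\Om_k^{(n)}$ thus increases by more than $2\pi$. As $\Om_{k+m}=\Om_k-2\pi$, each residue class modulo $m$ contains an index $k$ for which $\Om_k^{(n)}$ vanishes in the interval. This proves (i).

Now let $q$, $p_j$, $p$, $\eta$ be as in Remark \ref{irr}. By \eqref{pr} and Lemma \ref{key}(i), with $N=n-m$,
\[
x_j(N+q;f-\lb)=x_j(N;f-\lb)+q\th_1+2\pi p_j+O(\eta+q\ep_n).
\]
It follows from \eqref{shift} and \eqref{mono} that
\[
|\Om^{(n+q)}_{k+p}(\lb)-\Om_k^{(n)}(\lb)|\le C_0(\eta+q\ep_n),\qquad\lb\in I' .
\]
Let $\lb_k^{(n)}\in I$, and put $\lb_\pm=\lb_k^{(n)}\pm2c^{-1}C_0(\eta+q\ep_n)\de_n$. These points lie in $I'$ when $(\eta+q\ep_n)\de_n$ is small. Since $\Om_k^{(n)}(\lb_k^{(n)})=0$, inequality \eqref{speed} gives $\pm\Om_{k+p}^{(n+q)}(\lb_\pm)>0$. By \eqref{sign}, $\lb_-<\lb_{k+p}^{(n+q)}<\lb_+$. This is the statement in Remark \ref{irr}, and (ii) is the case $\eta=0$. $\Box$

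\section{Proof of Theorem \ref{thm3}}

Let $S=\sgn\sin\th$. Here $m=1$, $\th_1=-\pi$, $\th_2=0$ and $t=2\sin\th$. Put
\[
X_l(g)=x_2(l-1;g)-x_1(l-1;g).
\]
By Lemma \ref{exact}, $T_l(g)$ is singular exactly when $X_l(g)\in2\pi\Z$, and its kernel then has dimension one. We write $\|F\|_A=\sum|F_k|$ for the Wiener norm.

In Steps 1--4, $n$ is a large \emph{even} integer, $\ep=\ep_n$, $\de=\de_n$, and all constants are absolute. We first open a gap of width of order $\de$ in the spectrum of $T_n$. The matrices $T_{n-1}$ and $T_{n+1}$ then have one eigenvalue each in this gap, and we move the second without affecting the first.

\emph{Step 1. Opening a gap.} Let
\[
F=S\,(1+2a\sin n\th),\qquad a=\begin{cases}\ep,&\ep\ge1/\ln n,\\0,&\ep<1/\ln n.\end{cases}
\]
We claim that for some $c_1>0$,
\begin{equation}\label{gap}
\sigma(T_n(F))\cap[-b,b]=\emptyset,\qquad b=c_1\de .
\end{equation}
Since $F(\th+\pi)=-F(\th)$, the spectrum of each $T_l(F)$ is symmetric about $0$. In particular $T_{n\pm1}(F)$ are singular. The kernel of $T_n(F)$ has even dimension and so is trivial.

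For $a=0$ we use \cite[Theorem 1.3]{DIK}, applied to $S+2$. It states that consecutive eigenvalues of $T_n(S)$ in $(-1/2,1/2)$ are at least $c/\ln n$ apart. By symmetry, \eqref{gap} follows.

Let $a=\ep$. We have $S_k=2/(\pi ik)$ for odd $k$, and $S_k=0$ for even $k$. The infinite Hankel matrix
\[
\Gamma=(iS_{j+k+1})_{j,k\ge0}=\Big(\frac1\pi\int_{-1}^1y^{j+k}dy\Big)_{j,k\ge0}
\]
is nonnegative and has norm at most $\|S\|_\infty=1$. Hence $\Gamma^2\le\Gamma$. Let $\Gamma_n$ be its leading $n\times n$ block, and let $J$ reverse the order of the coordinates in $\mathbb C^n$. The $k$th Fourier coefficient of $2S\sin n\th$ is $\frac2\pi\big(\frac1{n-k}+\frac1{n+k}\big)$ for odd $k$, and $0$ for even $k$. Therefore
\[
JT_n(2S\sin n\th)=\Gamma_n+J\Gamma_nJ,\qquad JT_n(S)=-T_n(S)J .
\]
For a unit vector $u\in\mathbb C^n\cong\cP_n$, Parseval's identity for the function $Su$ reads
\[
1=\|T_n(S)u\|^2+\|\Gamma u\|^2+\|\Gamma Ju\|^2 .
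\]
If $T_n(F)u=\lb u$, we obtain
\begin{align*}
|\lb|\ge\Re\langle JT_n(F)u,u\rangle&=\ep\langle(\Gamma_n+J\Gamma_nJ)u,u\rangle\\
&\ge\ep\big(1-\|T_n(S)u\|^2\big)\ge\ep\big(1-(|\lb|+2\ep)^2\big).
\end{align*}
Thus $|\lb|>\ep/2\ge\de/4$ for large $n$, and \eqref{gap} is proved.

\emph{Step 2. The gap survives multiplication by a fixed function.} Let $\rho$ be real and Lipschitz, with $\|\rho-1\|_A\le\eta$, where the absolute constant $\eta\le1/2$ is chosen below. From now on $n$ is large depending on $\rho$. Put $f=\rho F$ and
\[
g_{\tau,\lb}=\rho^\tau(F-\lb/\rho),\qquad0\le\tau\le1,\quad|\lb|\le b/4,
\]
so that $g_{1,\lb}=f-\lb$. Since $n\ep_n\to\infty$, Lemma \ref{key} applies with an absolute constant $K$ to all the symbols $g_{\tau,\lb}-\lb'$, $|\lb'|\le b/2$, for $N=n-2,n-1,n$.

By \eqref{gap}, $T_n(g_{0,\lb}-\lb')$ is invertible for $|\lb'|\le b/2$. By Lemma \ref{key}(iii), $X_n(g_{0,\lb}-\lb')$ increases in $\lb'$ with speed at least $c/\de$. Hence $\dist(X_n(g_{0,\lb}),2\pi\Z)\ge c_2>0$.

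Now apply \eqref{var} with the parameter $\tau$, so that $\dot g=g\ln\rho$. The phases are unchanged when $g$ is multiplied by a positive constant. We may therefore replace $\ln\rho$ by $v=\ln\rho-\ln\rho(\th_j)$. The functions $v$ and $v\cot\frac{\th-\th_j}2$ are bounded and independent of $n$. By Lemma \ref{key}(ii),
\[
\dot x_j=-\int v\cot\frac{\th-\th_j}2+o(1)=\wt v(\th_j)+o(1),
\]
uniformly in $\tau$ and $\lb$. Here $|\wt v|\le\|\ln\rho\|_A\le2\eta$. So $|X_l(f-\lb)-X_l(g_{0,\lb})|\le5\eta$ for $l=n-1,n,n+1$. If $\eta$ is small, this gives
\begin{equation}\label{margin}
\dist(X_n(f-\lb),2\pi\Z)\ge c_2/2,\qquad|\lb|\le b/4 .
\end{equation}
In particular, $T_n(f)$ has no eigenvalue in $[-b/4,b/4]$. Since $X_{n\pm1}(F)\in2\pi\Z$, we also have $\dist(X_{n\pm1}(f),2\pi\Z)\le5\eta$. By Lemma \ref{key}(iii), $T_{n\pm1}(f)$ has an eigenvalue $\mu_\pm$ with $|\mu_\pm|\le C\eta\de$. We fix $\eta$ so small that, in addition, $|\mu_\pm|\le b/16$. By interlacing, $\mu_+$ is simple and is the only eigenvalue of $T_{n+1}(f)$ in $[-b/4,b/4]$.

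\emph{Step 3. The eigenvector is large at its ends.} Let $u=(u_0,\dots,u_n)$ be a unit eigenvector for $\mu_+$. The vector $(\ov{u_n},\dots,\ov{u_0})$ is another one, so $|u_0|=|u_n|$. We claim that
\begin{equation}\label{ends}
|u_0|^2\ge c\de .
\end{equation}
With $y=(f_1,\dots,f_n)^T$, consider the Schur complement
\[
\Delta(\lb)=\frac{\det T_{n+1}(f-\lb)}{\det T_n(f-\lb)}=f_0-\lb-\langle(T_n(f)-\lb)^{-1}y,y\rangle .
\]
We have $-\Delta'(\lb)=1+\|(T_n(f)-\lb)^{-1}y\|^2$. This equals $|u_0|^{-2}$ at $\mu_+$, and by the spectral theorem it varies by a factor of at most $9$ on $[-b/8,b/8]$. As $\Delta(\mu_+)=0$, we get $|\Delta(b/8)|\ge b/(144|u_0|^2)$. So it suffices to show that $|\Delta(b/8)|\le C$.

Let $g=f-b/8$ and $w=gt$. For $N=n-1,n$ put
\[
Y_N=\Phi_N-e^{ix_1(N)}\Phi_N^*,\qquad \beta_N=r_N^*\big(e^{ix_2(N)}-e^{ix_1(N)}\big),
\]
with $r_N^*$ taken at $z_2$. By Step 2 of the proof of Lemma \ref{exact}, and in particular by \eqref{test},
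\[
\int gY_N\ov P=\beta_N\,\ov{P(z_2)/v_2(z_2)},\qquad P\in\cP_{N+1}.
\]
The recurrence gives $|r_n^*|\le2|r_{n-1}^*|$, so $|\beta_n/\beta_{n-1}|\le C$ by \eqref{margin}. The polynomial $Y=Y_n-(\beta_n/\beta_{n-1})Y_{n-1}$ is therefore bounded in $L^2(w)$, and the Fourier coefficients $(gY)_k$ vanish for $0\le k<n$. By Lemma \ref{key}(i), the coefficient of $z^n$ in $Y$ has modulus at least $1/2$. By Cramer's rule, $(gY)_n$ is $\Delta(b/8)$ times this coefficient. Since $t=i(z^{-1}-z)$, we find
\[
|\Delta(b/8)|\le2|(gY)_n|=2|(wY)_{n-1}|\le C .
\]
This proves \eqref{ends}.

\emph{Step 4. Moving the eigenvalue.} Let
\[
\widehat f=f+2\Re\big(\gamma z^n(1-z^2)\big),\qquad|\gamma|=c_1\ep/16\le b/16 .
\]
The matrices $T_{n-1}$ and $T_n$ are unchanged. Also $T:=T_{n+1}(\widehat f)=T_{n+1}(f)+E$, where the only nonzero entries of $E$ are $E_{n0}=\gamma$ and $E_{0n}=\ov\gamma$. By interlacing, $T$ has exactly one eigenvalue $\mu$ in $[-b/4,b/4]$, and $|\mu|\le b/8$. Choose $\arg\gamma$ so that
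\[
R:=\langle Tu,u\rangle=\mu_+\pm2|\gamma||u_0|^2,
\]
with the plus sign if $\mu_+\ge\mu_-$ and the minus sign otherwise. Then $|R|\le b/8$. Both matrices $(T-\mu)(T\pm b/4)$ are nonnegative. Evaluating them on $u$ gives Temple's inequality
\[
|\mu-R|\le\frac{\|(T-R)u\|^2}{b/8}\le\frac{\|Eu\|^2}{b/8}=\frac{16|\gamma|^2|u_0|^2}b\le|\gamma||u_0|^2 .
\]
Hence $|\mu-\mu_-|\ge|\gamma||u_0|^2$. The other eigenvalues of $T$ are at least $3b/16$ away from $\mu_-$. By \eqref{ends}, we have shown that
\begin{equation}\label{step}
\begin{gathered}
\mu_-\in\sigma(T_{n-1}(\widehat f)),\qquad\dist\big(\mu_-,\sigma(T_{n+1}(\widehat f))\big)\ge c_3\ep\de,\\
|\mu_-|\le b/16,\qquad\sigma(T_n(\widehat f))\cap[-b/4,b/4]=\emptyset .
\end{gathered}
\end{equation}
Moreover $\widehat f=S\widehat\rho$, where
\[
\widehat\rho=\rho\,(1+2a\sin n\th)+4|\sin\th|\Im(\gamma z^{n+1}).
\]
Since $|\sin\th|$ has finite Wiener norm, $\|\widehat\rho-\rho\|_A\le C\ep_n$. For large $n$, the Lipschitz constant of $\widehat\rho-\rho$ is at most $Cn\ep_n$.

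\emph{Step 5. Iteration.} Start with $\rho_0=1$, and obtain $\rho_i=\widehat\rho_{i-1}$ from Steps 2--4 with $n=n_i$, where $n_i-1\in\mathcal N$. Choose each $n_i$ large enough for these steps, and so that
\[
n_{i+1}\ep_{n_{i+1}}\ge2n_i\ep_{n_i},\qquad \ep_{n_{i+1}}\le2^{-i}\ep_{n_i}\de_{n_i}.
\]
If $n_1$ is large, then $\de_{n_i}\le1$ and $\|\rho_i-1\|_A\le C\sum_l\ep_{n_l}\le\eta$ for all $i$, so the construction continues indefinitely. The $\rho_i$ converge uniformly to a continuous function $\rho$ with $1/2\le\rho\le3/2$. If $|\th-\th'|=y$, then by our choice of the $n_i$ and the concavity of $\om$,
\[
|\rho(\th)-\rho(\th')|\le C\sum_{n_i\le1/y}n_i\ep_{n_i}y+C\sum_{n_i>1/y}\ep_{n_i}\le4C\om(y).
\]
Thus $S\rho\in PC^\om$. Finally, $\|S\rho-S\rho_i\|_\infty=o(\ep_{n_i}\de_{n_i})$, and eigenvalues move by no more than the uniform norm of a change in the symbol. So \eqref{step} yields the assertions of the theorem for the symbol $S\rho$ and the integers $n_i-1$, for all large $i$. $\Box$

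\end{document}
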